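\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof that homogeneous curves are real-analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Della Sala proved that a $C^\infty$ curve in $\mathbb C$ is real-analytic if the local biholomorphisms preserving it can move any of its points to any other. We give a short proof, valid for $C^1$ curves, in which one averaging argument replaces both Cartan's theory of local groups and the study of parabolic germs. The method also applies to $C^\infty$ curves in $\mathbb R^n$ which are homogeneous under arbitrary local real-analytic diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

A set $K\subset\mathbb C^n$ is \emph{locally biholomorphically homogeneous} when each $p\in K$ can be sent to each $q\in K$ by a biholomorphism $\psi:U\to\psi(U)$ between open sets satisfying $\psi(K\cap U)=K\cap\psi(U)$. Our purpose is to give a short proof of the following theorem, due for $C^\infty$ curves to Della Sala \cite[Theorem 1.1]{De}.

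\begin{theorem}\label{main}
For a curve $\gamma\subset\mathbb C$ of class $C^1$, local biholomorphic homogeneity is equivalent to real-analyticity.
\end{theorem}

Using $C^r$ diffeomorphisms in the definition instead, one obtains the notion of $C^r$-homogeneity. It was characterized by Repov\v s, Skopenkov and \v S\v cepin for $r=1$ (\cite{RSS}, see also \cite{Sk}), and by Wilkinson \cite{Wi} for $r\geq2$:

\begin{theorem}\label{smooth}
Let $r\geq1$ be an integer. Every locally closed, $C^r$-homogeneous subset of $\mathbb R^n$ is a $C^r$ submanifold.
\end{theorem}

The real-analytic analogue is conjectured in \cite{Sk}. Theorem \ref{smooth} plays no part in the proof of Theorem \ref{main}.

\subsection*{Informal outline of the proof}

The proof in \cite{De} first puts enough symmetries of $\gamma$ on a common domain, by the theorems of Baire and Montel. It then shows that a nowhere analytic curve has at most one non-trivial symmetry fixing a given point, which takes the Leau--Fatou flower theorem and estimates on the derivative of a Fatou coordinate. With this information a local transformation group is assembled, and two theorems of Cartan \cite{Ca} supply a holomorphic vector field tangent to $\gamma$.

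We keep the first step and the aim of finding a vector field, but we look only at how a symmetry acts on tangent vectors to $\gamma$. If some symmetry contracts the tangent line at a fixed point, linearizing it straightens $\gamma$. Otherwise $\gamma$ carries an invariant length, and in the corresponding parametrization $c$ suitably chosen symmetries act by translations: roughly, $\psi_t(c(s))=c(s+t)$. Integrating this identity in $t$ and differentiating in $s$ gives a holomorphic differential equation for $c$. Parabolic germs require no separate treatment, and no local group has to be constructed.

The last step is the classical device for proving that a continuous one-parameter group is differentiable; compare Bochner and Montgomery \cite{BM} and \cite[Chapter V]{MZ}. The point here is that it needs the translation law only along the curve, and that the invariant length provides this law.

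\subsection*{Plan of the proof}

Let $\gamma\subset\mathbb C^n$ be a curve through $0$. A \emph{symmetry at $p\in\gamma$} is a germ of biholomorphism at $p$ which maps a neighborhood of $p$ in $\gamma$ into $\gamma$. An \emph{isotropy} is a symmetry at $0$ fixing $0$. Its differential acts on the real line $T_0\gamma$ as multiplication by a non-zero real number, its \emph{multiplier}. Theorem \ref{main} follows from two complementary statements.

\begin{prop}\label{average}
Let $\gamma\subset\mathbb C^n$ be a locally biholomorphically homogeneous $C^1$ curve through $0$. If every isotropy has multiplier $\pm1$, then $\gamma$ is real-analytic near $0$.
\end{prop}

\begin{lemma}\label{koenigs}
If a $C^1$ curve $\gamma\subset\mathbb C$ through $0$ has an isotropy with multiplier different from $\pm1$, then $\gamma$ is real-analytic near $0$.
\end{lemma}

Lemma \ref{koenigs} is the easy case of \cite[Lemma 1.4]{De}; we include its few lines of proof. Beyond calculus, the two proofs use only the theorems of Baire, Montel and Koenigs, and the analyticity of solutions of analytic ordinary differential equations.

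\subsection*{Generalizations}

Proposition \ref{average} is stated in $\mathbb C^n$ because its proof is the same in every dimension. For smooth curves, Lemma \ref{koenigs} extends as well.

\begin{lemma}\label{contract}
If a $C^\infty$ curve $\gamma\subset\mathbb C^n$ through $0$ has an isotropy with multiplier different from $\pm1$, then $\gamma$ is real-analytic near $0$.
\end{lemma}

This is a standard application of the parameterization method \cite{CFL}, and we give the proof for completeness. Call a subset of $\mathbb R^n$ \emph{analytically homogeneous} if it satisfies our opening definition with real-analytic diffeomorphisms in place of biholomorphisms.

\begin{theorem}\label{real}
Every analytically homogeneous $C^\infty$ curve in $\mathbb R^n$ is real-analytic.
\end{theorem}

In \cite[Proposition 1.3]{De} this is obtained for $n=2$ when the diffeomorphisms come from a closed uniform group of germs with an ``invariant curve property''. That property is checked there separately for holomorphic maps, shears and linear maps, and it fails for the full group. Theorem \ref{real} needs no hypothesis on the group. It also yields the planar case of the conjecture in \cite{Sk}.

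\begin{cor}\label{closed}
Every locally closed, analytically homogeneous subset of $\mathbb R^2$ is a real-analytic submanifold.
\end{cor}

Della Sala later studied the analyticity of planar curves with an isotropy \cite{De2}, which is the setting of Lemma \ref{contract}, and of submanifolds invariant under families of diffeomorphisms \cite{De3}. We have not consulted the full texts of these two papers, and claim no priority over them for the generalizations just stated.

\subsection*{Organization of the paper}

Section \ref{notation} fixes conventions. Theorem \ref{main} is proved in Sections \ref{uniform}--\ref{plane}. The rest of the paper concerns only the generalizations.

\section{Definitions and notation}\label{notation}

A \emph{curve} is an embedded real one-dimensional submanifold without boundary, of class at least $C^1$. It need not be closed or connected. It is real-analytic near $p$ exactly when it contains a real-analytic path $b:(-\epsilon,\epsilon)\to\mathbb C^n$ with $b(0)=p$ and $b'(0)\neq0$.

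We write $\psi'(z)$ for the complex Jacobian matrix of a holomorphic map. A reader interested only in Theorem \ref{main} may take $n=1$, so that all matrices are complex numbers.

By the inverse function theorem on $\gamma$, a symmetry $\psi$ at $p$ maps small neighborhoods of $p$ in $\gamma$ onto neighborhoods of $\psi(p)$ in $\gamma$. It therefore has a representative $\psi:U\to\psi(U)$ with $\psi(\gamma\cap U)=\gamma\cap\psi(U)$. Thus inverses and compositions of symmetries are symmetries, and homogeneity means that the symmetries act transitively on $\gamma$. In particular, a homogeneous curve which is real-analytic near one point is real-analytic everywhere.

\section{Homogeneous curves}

\subsection{A compact family of symmetries}\label{uniform}

The following is a variant of \cite[Lemma 4.2]{De}. We confine the derivatives to a convex set of invertible matrices, so that their averages remain invertible.

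\begin{lemma}\label{baire}
Let $\gamma\subset\mathbb C^n$ be a locally biholomorphically homogeneous curve through $0$. There are an open ball $D$ centered at $0$, a compact convex set $B\subset GL(n,\mathbb C)$, and a family $F$ of holomorphic maps $D\to\mathbb C^n$, compact for locally uniform convergence, such that
\begin{itemize}
\item each $\psi\in F$ satisfies $\psi(\gamma\cap D)\subset\gamma$ and $\psi'(D)\subset B$;
\item the set $F(0)=\{\psi(0):\psi\in F\}$ contains an open arc $I$ of $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a compact arc $J\subset\gamma$. Let $D$ range over the open balls of rational radius centered at $0$, and $B$ over the closed balls of matrices, with rational center and radius, contained in $GL(n,\mathbb C)$. Put
\[
F_{D,B}=\{\psi:D\to\mathbb C^n\text{ holomorphic}:\ \psi(\gamma\cap D)\subset J,\ \psi'(D)\subset B\}.
\]
Each of these countably many families is closed and uniformly bounded, hence compact by Montel's theorem. Every symmetry sending $0$ to an interior point of $J$ has a representative in one of them. So the compact sets $F_{D,B}(0)$ cover the interior of $J$, and by Baire's theorem one of them contains an open arc.
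\end{proof}

Note that each $\psi\in F$ is a symmetry at every point of $\gamma\cap D$.

\subsection{Real-analyticity by averaging}

\begin{proof}[Proof of Proposition \ref{average}]
Take $D,B,F,I$ as in Lemma \ref{baire}, and fix $v\in T_0\gamma\setminus\{0\}$.

\smallskip
\emph{Step 1: an invariant length.}
Given $q\in\gamma$, choose a symmetry $\psi$ with $\psi(0)=q$, and call $\pm\psi'(0)v$ the \emph{unit vectors} at $q$. This pair does not depend on $\psi$, since two choices differ by an isotropy, whose multiplier is $\pm1$. By the chain rule, symmetries send unit vectors to unit vectors.

The convex set $Bv$ does not contain $0$, so it cannot contain two opposite vectors. Hence
\[
X(\psi(0))=\psi'(0)v,\qquad\psi\in F,
\]
is a well-defined field of unit vectors on $F(0)$. Its graph is a continuous image of $F$, hence compact, so $X$ is continuous. We can therefore parametrize $I$ by a $C^1$ diffeomorphism $c$, defined on an open interval containing $0$, with $c'=X(c)$. (If $a(u)$ is a regular parametrization of $I$ and $X(a(u))=\rho(u)a'(u)$, take $\int du/\rho(u)$ as the new parameter.)

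\smallskip
\emph{Step 2: the symmetries act by translations.}
For each $t$ choose any $\psi_t\in F$ with $\psi_t(0)=c(t)$; then $\psi_t'(0)v=c'(t)$. Using the inverse of the germ of $\psi_0$ at $0$, set $b=\psi_0^{-1}\circ c$. This is a $C^1$ path in $\gamma\cap D$ with unit velocity, defined near $0$, with $b(0)=0$ and $b'(0)=v$. We claim that for some $\epsilon>0$
\begin{equation}\label{translation}
\psi_t(b(s))=c(s+t)\qquad\text{for }|s|,|t|\leq\epsilon.
\end{equation}
Since $B$ is bounded, $|\psi_t(b(s))-c(t)|\leq C|b(s)|$ with $C$ independent of $t$. So for small $\epsilon$ all the points $\psi_t(b(s))$, which belong to $\gamma$, lie in $I$. Fix $t$ and put $h(s)=c^{-1}(\psi_t(b(s)))$. Both $c$ and $\psi_t\circ b$ have unit velocity, so the continuous function $h'$ takes only the values $\pm1$. As $h(0)=t$ and $h'(0)=1$, we get $h(s)=s+t$, which is \eqref{translation}.

\smallskip
\emph{Step 3: averaging.}
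By Montel's theorem, a subsequence of the averages $\frac1m\sum_{j=1}^m\psi_{j\epsilon/m}$ converges locally uniformly to a holomorphic map $\Psi:D\to\mathbb C^n$. Since $B$ is closed and convex, $\Psi'(D)\subset B$, so $\Psi'$ is everywhere invertible. By \eqref{translation}, the values of the averages at $b(s)$ are Riemann sums of the continuous map $c$, and therefore
\[
\Psi(b(s))=\frac1\epsilon\int_s^{s+\epsilon}c(t)\,dt\qquad\text{for }|s|<\epsilon.
\]
Differentiating in $s$ and using \eqref{translation} again, we find
\[
\epsilon\,\Psi'(b(s))\,b'(s)=c(s+\epsilon)-c(s)=\psi_\epsilon(b(s))-\psi_0(b(s)).
\]
Thus $b$ solves the equation $b'=Z(b)$, where
\[
Z(z)=\frac1\epsilon\,\Psi'(z)^{-1}\bigl(\psi_\epsilon(z)-\psi_0(z)\bigr)
\]
is holomorphic on $D$. It follows that $b$ is real-analytic. Since $b'(0)\neq0$, the curve $\gamma$ is real-analytic near $0$.
\end{proof}

\subsection{Curves invariant under a contraction of $\mathbb C$}\label{plane}

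Koenigs' theorem \cite[Theorem 8.2]{Mi} states that a holomorphic germ $g(z)=\lambda z+O(z^2)$ with $0<|\lambda|<1$ is holomorphically conjugate to $z\mapsto\lambda z$.

\begin{proof}[Proof of Lemma \ref{koenigs}]
Replacing the isotropy $g$ by $g\circ g$ or by the inverse of $g\circ g$, we may assume that its multiplier $\lambda=g'(0)$ lies in $(0,1)$. Choose a holomorphic coordinate in which $g(z)=\lambda z$, and a disc $D$ centered at $0$ with $g(\gamma\cap D)\subset\gamma$. For any non-zero $z\in\gamma\cap D$, the points $\lambda^kz$ belong to $\gamma$ and tend to $0$ along the line $\mathbb Rz$. This line must then be $T_0\gamma$. So $\gamma\cap D$ is an open subset of the line $T_0\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma$ be homogeneous, and translate it so that $0\in\gamma$. Either Proposition \ref{average} or Lemma \ref{koenigs} applies. Hence $\gamma$ is real-analytic near $0$, and so everywhere.

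Conversely, let $\gamma$ be real-analytic. A regular analytic parametrization $b_p$ with $b_p(0)=p$ extends to a germ of biholomorphism taking $(\mathbb R,0)$ onto $(\gamma,p)$. Then $b_q\circ b_p^{-1}$ is a symmetry sending $p$ to $q$.
\end{proof}

\subsection{Invariant curves in higher dimension}

In place of Koenigs' theorem we now use Sternberg's \cite{St}: a germ $h$ of $C^\infty$ diffeomorphism of $(\mathbb R,0)$ with $0<h'(0)<1$ is $C^\infty$-conjugate to its linear part.

\begin{proof}[Proof of Lemma \ref{contract}]
As before, we may assume that the isotropy $g$ has multiplier $\lambda\in(0,1)$. Put $f=g^{-1}$. Sternberg's theorem, applied to $g|_\gamma$, gives a regular $C^\infty$ parametrization $c$ of $\gamma$ near $c(0)=0$ such that
\begin{equation}\label{poincare}
c(t)=f(c(\lambda t))
\end{equation}
for small real $t$. Let $V$ be a ball centered at $0$ on which $f$ is holomorphic and $L$-Lipschitz. Choose an integer $N\geq1$ with $L\lambda^N\leq\frac12$, and let $P$ be the Taylor polynomial of $c$ of order $N$ at $0$. By \eqref{poincare}, the holomorphic germ $f(P(\lambda t))-P(t)$ is $O(|t|^{N+1})$ for real $t$, hence also for complex $t$. So there is $r>0$ such that, for $|t|<r$:
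\begin{itemize}
\item the closed ball of center $P(t)$ and radius $|t|^N$ lies in $V$;
\item $|f(P(\lambda t))-P(t)|\leq\frac12|t|^N$;
\item if $t$ is real, then \eqref{poincare} holds and $|c(t)-P(t)|\leq|t|^N$.
\end{itemize}
Put $d(u,w)=\sup_{0<|t|<r}|u(t)-w(t)|/|t|^N$. The holomorphic maps $u:\{|t|<r\}\to\mathbb C^n$ with $d(u,P)\leq1$ form a complete metric space. On it the operator $Su(t)=f(u(\lambda t))$ is defined, and
\[
d(Su,Sw)\leq L\lambda^Nd(u,w)\leq\tfrac12d(u,w),\qquad d(SP,P)\leq\tfrac12.
\]
Hence $S$ is a contraction of this space into itself, and has a fixed point $u$. Define $d_{\mathbb R}$ like $d$, using only real $t$. Then $d_{\mathbb R}(u,c)\leq2$, and the same estimate together with \eqref{poincare} gives $d_{\mathbb R}(u,c)\leq\frac12d_{\mathbb R}(u,c)$. So $c=u$ on $(-r,r)$, and $c$ is real-analytic there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Assume $0\in\gamma$, and regard $\mathbb R^n$ as a subset of $\mathbb C^n$. Germs of real-analytic diffeomorphisms extend to germs of biholomorphisms, so $\gamma$ is locally biholomorphically homogeneous in $\mathbb C^n$. By Proposition \ref{average} or Lemma \ref{contract}, it is real-analytic near $0$, and so everywhere.
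\end{proof}

\section{Locally closed subsets}

\begin{proof}[Proof of Corollary \ref{closed}]
By Theorem \ref{smooth} the set is a $C^r$ submanifold for every $r$, hence a $C^\infty$ submanifold. Its dimension is constant by homogeneity. In dimension $0$ it is discrete, in dimension $2$ it is open, and in dimension $1$ it is real-analytic by Theorem \ref{real}.
\end{proof}

Our argument does not reach homogeneous submanifolds of higher dimension. It relies on the facts that a linear automorphism of a line is an isometry unless it or its inverse is a contraction, and that orientation-preserving isometries between intervals are translations.

\end{document}
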